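\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\underline{\emph{#1}}}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Symmetry breaking for the Cheeger constant]{Structure and symmetry breaking\\ of minimizers of the Cheeger constant\\ with given diameter and circumradius}
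\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the Cheeger constant among planar convex bodies of prescribed diameter and circumradius. Ftouhi, Masiello, and Paoli conjectured that the minimum is attained by the nonagon of constant width, which maximizes the area under the same constraints. We disprove the conjecture for every ratio of circumradius to diameter other than the two extreme ones. For all these ratios, we show that the inner Cheeger set of a minimizer is bounded by at most nine circular arcs, of two prescribed radii, and that the problem reduces to the choice of two angles. We then obtain the sharp inequality in explicit form near both ends of the range: the optimal Cheeger set has threefold symmetry near the disc, and loses it near the Reuleaux triangle.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Cheeger constant} of a convex body \(K\subset\R^2\) is
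\[
h(K)=\inf\left\{\,\frac{\Per(E)}{|E|}: E\subset K,\ |E|>0\,\right\},
\]
where \(|E|\) is the area of \(E\) and \(\Per(E)\) its perimeter in \(\R^2\). We write \(d(K)\) for the diameter of \(K\) and \(R(K)\) for its circumradius. By Jung's theorem, the ratio \(R(K)/d(K)\) ranges over \([1/2,1/\sqrt3]\). By scaling, the best lower bound on \(h\) in terms of \(d\) and \(R\) is therefore encoded in the function
\begin{equation}
\label{eq:H}
H(R)=\inf\{\,h(K): d(K)=1,\ R(K)=R\,\},
\qquad
\frac12\le R\le\frac1{\sqrt3}.
\end{equation}
The two endpoints are elementary. If \(R=1/2\), then \(K\) lies in a disc of diameter one. If \(R=1/\sqrt3\), then \(K\) contains an equilateral triangle of side one, and so it lies in a Reuleaux triangle. In each case the enclosing set is a minimizer.

Problem~\eqref{eq:H} belongs to the program, started by Santal\'o~\cite{San61}, of finding all the inequalities that relate three given quantities of a planar convex body; see~\cite{DHP22} for a recent account. Triples containing the Cheeger constant were studied systematically by Ftouhi, Masiello, and Paoli~\cite{FMP24}, and more recently in~\cite{Fat26}. The usual strategy rests on the formula of Kawohl and Lachand-Robert~\cite{KLR06}, which recovers \(h(K)\) from the areas of the inner parallel bodies \(K_{-t}\). A set that is extremal for the area at every distance \(t\) is then extremal for the Cheeger constant. This principle is used in~\cite{FMP24,Fto25}, and in Bogosel's proof~\cite{Bog23} of the theorem of Henrot and Lucardesi~\cite{HL24} that the Reuleaux triangle has the largest Cheeger constant among bodies of given constant width.

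Under the constraints in~\eqref{eq:H}, the area is maximized by a body \(N_R\) of constant width, found by Hern\'andez Cifre and Salinas~\cite{HS02} and known as the \emph{nonagon}. It is bounded by three arcs of radius \(1\), centered at the vertices of an equilateral triangle, and by six arcs of radius \(1/2\). As \(R\) increases, it passes from the disc to the Reuleaux triangle. On the basis of numerical experiments, it was conjectured in~\cite[Sect.~6]{FMP24} that the nonagon also solves~\eqref{eq:H}, that is,
\begin{equation}
\label{eq:conjecture}
H(R)=h(N_R).
\end{equation}

\smallskip
Our first goal is to describe the minimizers and to decide~\eqref{eq:conjecture}. We reduce the maximization of \(|K_{-t}|\) to an isodiametric problem inside the intersection of three discs, whose centers are the points where \(K\) touches its circumcircle. For each position of the centers this problem has a unique solution, which we describe in Theorem~\ref{thm:structure}. Its boundary consists of three arcs of radius \(1-t\) and of at most three pairs of antipodal arcs of radius \(1/2-t\). The optimality conditions are obtained at the level of the length measure, by means of Aleksandrov's variational lemma, as in Kutateladze's treatment of constrained isoperimetric problems~\cite{Kut09}.

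As a consequence, the nonagon does not maximize \(|K_{-t}|\) at any positive distance below its inradius, see Theorem~\ref{thm:nonagon}. In particular,
\[
H(R)<h(N_R),
\qquad
\forall\,R\in\Bigl(\frac12,\frac1{\sqrt3}\Bigr),
\]
so that~\eqref{eq:conjecture} holds only at the two endpoints, see Corollary~\ref{cor:conjecture}. Two different mechanisms are responsible. If arcs of radius \(1/2-t\) survive in the inner parallel body of the nonagon, then parts of them are not opposite to any other arc, and they can be pushed outward. If none survives, then the diameter constraint is slack, and area is gained by moving the three centers away from the equilateral position.

\smallskip
Our second goal is to find the inequality that replaces~\eqref{eq:conjecture}. In Theorem~\ref{thm:isosceles} we give an explicit lower bound for \(H\), valid on the whole range and sharp for \(R\ge0.573\). There the contact points of a minimizer form an isosceles triangle with two sides of length one, and no minimizer has threefold symmetry. In Theorem~\ref{thm:equilateral} we compute \(H(R)\) for \(R\) close to \(1/2\). There the contact points do form an equilateral triangle, and the inner Cheeger set is a curvilinear polygon with nine corners. Between these two ranges we do not identify the optimal triangle.

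\smallskip
Section~\ref{sec:notation} contains the notation and the known results that we need. Section~\ref{sec:structure} is devoted to the structure theorem and to the disproof of the conjecture. The sharp inequalities are proved in Section~\ref{sec:sharp}, and Section~\ref{sec:intermediate} states what is left open.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{Notation}

A convex body is a compact convex subset of \(\R^2\) with non-empty interior. We denote by \(B(x,\rho)\) the closed disc of center \(x\) and radius \(\rho\), and we set \(B=B(0,1)\). For \(t>0\), the inner parallel body of \(K\) is
\[
K_{-t}=\{\,x\in\R^2: B(x,t)\subset K\,\}.
\]

We parametrize directions by \(u(\theta)=(\cos\theta,\sin\theta)\), with \(\theta\in\T=\R/2\pi\mathbb Z\). If \(f\) is a function or a measure on \(\T\), then \(f^\pi\) is its translate by \(\pi\). The support function of a convex body \(L\) is \(\sigma_L\), and its length measure is \(S_L=\sigma_L''+\sigma_L\ge0\). We recall that
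\begin{equation}
\label{eq:basic}
\int_\T u\dd S_L=0,
\qquad
|L|=\frac12\int_\T\sigma_L\dd S_L=\frac12\int_\T\bigl(\sigma_L^2-(\sigma_L')^2\bigr)\dd\theta,
\end{equation}
and that \(d(L)=\max(\sigma_L+\sigma_L^\pi)\). If \(S_L\) has no atoms, the boundary point with outer normal \(u(\theta)\) is
\begin{equation}
\label{eq:boundary-point}
x_L=\sigma_L\,u+\sigma_L'\,u',
\qquad\text{and}\qquad
\mathrm dx_L=u'\dd S_L.
\end{equation}

From now on we fix \(R\in(1/2,1/\sqrt3)\), and we let \(\mathcal K_R\) be the class of convex bodies of diameter one whose circumscribed disc is \(B(0,R)\). Given \(t\in(0,1-R)\), we always write
\begin{equation}
\label{eq:radii}
\rho=1-t,
\qquad
b=\frac12-t,
\qquad\text{so that}\qquad
\rho>R,
\quad
\rho-2b=t>0.
\end{equation}

\begin{definition}[Admissible triples]
A triple of points \(A=(A_1,A_2,A_3)\) is \emph{admissible} if \(|A_i|=R\) and \(|A_i-A_j|\le1\) for all \(i,j\), and the origin lies in their convex hull.
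\end{definition}

Since \(2R>1\), no two points of an admissible triple are antipodal. Hence the origin is interior to the triangle \(A_1A_2A_3\), whose circumradius is \(R\). Let \(2\phi_i\) be the angle at the origin subtended by the side opposite to \(A_i\). Up to isometries, admissible triples correspond to the solutions of
\begin{equation}
\label{eq:angles}
\phi_1+\phi_2+\phi_3=\pi,
\qquad
\phi_i\le\phi_R:=\arcsin\frac1{2R}\in\Bigl(\frac\pi3,\frac\pi2\Bigr).
\end{equation}
We set
\[
\Omega(A,t)=B(A_1,\rho)\cap B(A_2,\rho)\cap B(A_3,\rho),
\]
and we denote by \(\mathcal C(A,t)\) the class of compact convex subsets of \(\Omega(A,t)\) of diameter at most \(2b\). Finally,
\[
\mathcal M(R,t)=\max\{\,|L|: A\text{ admissible},\ L\in\mathcal C(A,t)\,\}.
\]
The maximum is attained by Blaschke's selection theorem, and so is the maximum for fixed \(A\). Both are positive, because \(\Omega(A,t)\) contains \(B(0,\rho-R)\). A pair \((A,L)\) attaining \(\mathcal M(R,t)\) is called \emph{optimal}.

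\subsection{Preliminaries}

First, we recall the result of Kawohl and Lachand-Robert.

\begin{theorem}[{\cite[Thm.~1]{KLR06}}]
\label{thm:KLR}
For every convex body \(K\subset\R^2\), the equation \(|K_{-t}|=\pi t^2\) has exactly one positive solution \(t(K)\). One has \(h(K)=1/t(K)\), and the unique Cheeger set of \(K\) is \(K_{-t(K)}+t(K)B\).
\end{theorem}

The set \(K_{-t(K)}\) is the \emph{inner Cheeger set} of \(K\). As \(t\mapsto|K_{-t}|-\pi t^2\) is strictly decreasing, the numbers \(t(K)-t\) and \(|K_{-t}|-\pi t^2\) have the same sign for every \(t>0\).

Second, the \emph{Wulff shape} of a continuous function \(f\) on \(\T\) is the set \(W(f)=\{x:\langle x,u\rangle\le f\text{ on }\T\}\). We use two results of Aleksandrov, see~\cite[Sect.~7.5]{Sch14}.

\begin{theorem}
\label{thm:aleksandrov}
Let \(L\) be a convex body and let \(f,\varphi\) be continuous functions on \(\T\).
\begin{enumerate}[label=(\roman*)]
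\item If \(L=W(f)\), then \(S_L\) is concentrated on \(\{\sigma_L=f\}\).
\item As \(s\to0\), one has \(|W(\sigma_L+s\varphi)|=|L|+s\int_\T\varphi\dd S_L+o(s)\).
\end{enumerate}
\end{theorem}

Third, every planar set of diameter at most one is contained in a body of constant width one, see~\cite[Ch.~7]{Egg58}.

We close with two elementary lemmas. The first will be applied to differences of support functions.

\begin{lemma}[Contact sets]
\label{lem:contact}
Let \(f\le0\) be a Lipschitz function on \(\T\) such that \(f''\ge-C\dd\theta\) for some constant \(C\), and let \(Z=\{f=0\}\). Then:
\begin{enumerate}[label=(\roman*)]
\item \(f\) is differentiable at each point of \(Z\), with \(f'=0\), and the restriction of the measure \(f''\) to \(Z\) vanishes;
\item if \(f''+f\ge c>0\) on an open interval, then its closure does not meet \(Z\);
\item if \(f''+f\le0\) on an open interval of length less than \(\pi\) with both endpoints in \(Z\), then this interval is contained in \(Z\).
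\end{enumerate}
\end{lemma}

\begin{proof}
The function \(f'\) has bounded variation and can only jump upward. At a point of \(Z\), which is a maximum point, both one-sided derivatives must then vanish. Therefore \(f''\) gives zero mass to each point of \(Z\) and to each interval with endpoints in \(Z\). If \(I\) is such an interval, so are the components of \(I\setminus Z\), whence \(f''(I\cap Z)=0\). This proves~(i).

In~(ii), we have \(f''\ge c\) on the interval. If \(f=f'=0\) at a point of its closure, then \(f\) would be positive at nearby points. Finally,~(iii) is the maximum principle for the operator \(f\mapsto f''+f\) on intervals shorter than \(\pi\), which gives \(f\ge0\).
\end{proof}

The second lemma computes the area of \(\Omega(A,t)\). For \(\phi\in[0,\pi]\), we set
\begin{equation}
\label{eq:r-G}
r(\phi)=\sqrt{\rho^2-R^2\sin^2\phi}-R\cos\phi,
\qquad
G(\phi)=\int_0^\phi r(s)^2\dd s.
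\end{equation}

\begin{lemma}[Intersection of three discs]
\label{lem:three-discs}
The function \(G\) is strictly convex and, for every admissible triple,
\[
|\Omega(A,t)|=G(\phi_1)+G(\phi_2)+G(\phi_3).
\]
The set \(\Omega(A,t)\) has three vertices \(V_i\), with \(|V_i|=r(\phi_i)\), and the angle between \(V_i\) and \(V_j\) is \(\phi_i+\phi_j\).
\end{lemma}

\begin{proof}
The radial function of \(B(A_i,\rho)\), in a direction forming an angle \(\phi\) with \(-A_i\), is \(r(\phi)\). It is positive, and it is strictly increasing because
\[
r'(\phi)=\frac{R\sin\phi}{\sqrt{\rho^2-R^2\sin^2\phi}}\;r(\phi).
\]
Thus \(G\) is strictly convex, and the radial function of \(\Omega(A,t)\) is \(r\) evaluated at the angle to the nearest of the three vectors \(-A_i\). The vertices lie on the bisectors of these vectors, and the area follows by integration in polar coordinates.
\end{proof}

\section{Structure of the minimizers}
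\label{sec:structure}

In this section we pass from \(K\) to its inner parallel bodies, describe the optimal ones, and compare them with those of the nonagon.

\subsection{Reduction to an isodiametric problem}

\begin{proposition}
\label{prop:reduction}
Every \(K\in\mathcal K_R\) contains an admissible triple. If \(A\subset K\) is admissible and \(t\in(0,1-R)\), then \(K_{-t}\in\mathcal C(A,t)\). Moreover,
\begin{equation}
\label{eq:M}
\mathcal M(R,t)=\max\{\,|K_{-t}|:K\in\mathcal K_R\,\},
\end{equation}
and the maximum is attained by a body of constant width.
\end{proposition}

\begin{proof}
The origin lies in the convex hull of \(K\cap\partial B(0,R)\), so Carath\'eodory's theorem provides an admissible triple. Since \(K_{-t}+tB\subset K\subset B(A_i,1)\), the set \(K_{-t}\) has diameter at most \(2b\) and lies in \(B(A_i,\rho)\). This also gives the inequality \(\ge\) in~\eqref{eq:M}.

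Conversely, let \((A,L)\) be optimal. The union of \(A\) and \(L+tB\) has diameter at most one, so it lies in a body \(K'\) of constant width one, and \(R(K')\ge R\). For \(s\in[0,1)\), the body \(K=(1-s)K'+\frac s2B\) has constant width one and circumradius \((1-s)R(K')+s/2\). We choose \(s\) so that this number is \(R\). Since \(K_{-t}\supset(1-s)L+sbB\), the Brunn--Minkowski inequality and the isodiametric inequality \(|L|\le\pi b^2\) yield \(|K_{-t}|\ge|L|\). A translate of \(K\) belongs to \(\mathcal K_R\).
\end{proof}

\begin{corollary}
\label{cor:existence}
The infimum \(H(R)\) is attained. The number \(t_R=1/H(R)\) lies in \((0,1-R)\), and \(\mathcal M(R,t_R)=\pi t_R^2\). If \(K\in\mathcal K_R\) is a minimizer and \(A\subset K\) is admissible, then \((A,K_{-t_R})\) is an optimal pair.
\end{corollary}

\begin{proof}
Let \(K^n\in\mathcal K_R\) satisfy \(t(K^n)\to t_R\). Along a subsequence, the bodies \(K^n\) and their inner Cheeger sets converge to sets \(K\) and \(L\) with \(L+t_RB\subset K\) and \(|L|=\pi t_R^2\). Then \(K\in\mathcal K_R\) and \(t(K)\ge t_R\), so \(K\) is a minimizer. The set \(L\) has positive area and lies within distance \(1-t_R\) of each point of an admissible triple, which forces \(1-t_R>R\).

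Every body of \(\mathcal K_R\) has \(t(K)\le t_R\), that is, \(|K_{-t_R}|\le\pi t_R^2\), with equality exactly for minimizers. The remaining claims follow from Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Proof of the structure theorem}

Given \(L\in\mathcal C(A,t)\), we record the directions in which the constraints are active. We set
\[
f_i=\sigma_L-\rho-\langle A_i,u\rangle\le0,
\qquad
m=\sigma_L+\sigma_L^\pi-2b\le0,
\]
and
\[
Q_i=\{f_i=0\},
\qquad
Q=Q_1\cup Q_2\cup Q_3,
\qquad
D=\{m=0\}.
\]
The set \(D\) is \(\pi\)-periodic, and we call \emph{gaps} the connected components of \(\T\setminus D\). Observe that
\begin{equation}
\label{eq:ode}
f_i''+f_i=S_L-\rho\dd\theta,
\qquad
m''+m=S_L+S_L^\pi-2b\dd\theta.
\end{equation}
In particular, Lemma~\ref{lem:contact} applies to \(f_i\) and to \(m\).

\begin{theorem}[Structure of the optimal sets]
\label{thm:structure}
Let \(A\) be admissible and let \(t\in(0,1-R)\). The class \(\mathcal C(A,t)\) contains exactly one set \(L\) of largest area, and the following hold:
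\begin{enumerate}[label=(\roman*)]
\item \(S_L=(\rho\one_Q+b\one_D)\dd\theta\);
\item each \(Q_i\) is a closed interval of length in \((0,\pi)\), and the six intervals \(Q_i\), \(Q_i+\pi\) are disjoint from each other and from \(D\);
\item every gap contains at least one of these six intervals, so that \(D\) has at most three components modulo \(\pi\);
\item for each component \(J\) of \(D\) there is a point \(c\) such that \(x_L=c+bu\) on \(J\cup(J+\pi)\).
\end{enumerate}
Thus \(\partial L\) consists of three arcs of radius \(\rho\), centered at the points \(A_i\), and of at most three pairs of arcs of radius \(b\). The two arcs of a pair are antipodal on one circle.
\end{theorem}

\begin{proof}
Let \(L\) be any set of largest area, and write \(S=S_L\). The argument has four steps.

\step{Step~(i): First variation.}
Suppose that a continuous function \(\varphi\) satisfies \(f_i+s\varphi\le0\) for all \(i\) and \(m+s(\varphi+\varphi^\pi)\le0\), for all small \(s>0\). Then \(W(\sigma_L+s\varphi)\in\mathcal C(A,t)\), and Theorem~\ref{thm:aleksandrov}(ii) gives \(\int\varphi\dd S\le0\).

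This applies to every \(\varphi\) with compact support in \(\T\setminus(Q\cup D)\), so \(S\) is concentrated on \(Q\cup D\). It also applies to \(\varphi=\pm(\psi-\psi^\pi)\), whenever \(\psi\) has compact support in the open set \(U=\T\setminus(Q\cup(Q+\pi))\). Hence \(S=S^\pi\) on \(U\).

By~\eqref{eq:ode} and Lemma~\ref{lem:contact}(i), we have \(S=\rho\dd\theta\) on \(Q\) and \(S+S^\pi=2b\dd\theta\) on \(D\). Since \(\rho>2b\), the set \(D\cap Q\) is Lebesgue negligible, and by periodicity so is \(D\setminus U\). Therefore \(S=b\dd\theta\) on \(D\), and~(i) follows.

\step{Step~(ii): The sets \(Q_i\) are nondegenerate intervals.}
On \(Q_i\) we have \(\langle A_i,u\rangle=\min_j\langle A_j,u\rangle\). This condition defines an interval of length less than \(\pi\), on which \(\langle A_i,u\rangle<0\). By~(i) we have \(f_i''+f_i\le0\), so Lemma~\ref{lem:contact}(iii) shows that \(Q_i\) is an interval, possibly empty or reduced to a point.

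Next, assume that \(D\ne\emptyset\) and let \((a,a')\) be a gap, so that \(a'-a\le\pi\). We claim that
\begin{equation}
\label{eq:gap}
(a,a')\text{ meets }Q\cup(Q+\pi)\text{ in a set of positive measure.}
\end{equation}
Otherwise \(m''+m=-2b\) on the gap, and \(m(a)=m'(a)=0\). This gives \(m(\theta)=2b(\cos(\theta-a)-1)\), which does not vanish at \(a'\).

If \(Q\) were negligible, then \(D\ne\emptyset\) by~(i), and \(D=\T\) by~\eqref{eq:gap}. Thus \(L\) would be a disc of radius \(b\). Its center would be within distance \(\rho-b=1/2<R\) of all the points \(A_i\), which is impossible.

Let \(v_i=\int_{Q_i}u\dd\theta\). For \(i\ne j\), the sets \(Q_i\) and \(Q_j\) are disjoint: at a common point \(f_i-f_j\) would vanish with its derivative, forcing \(A_i=A_j\). By~\eqref{eq:basic}, by~(i), and by the periodicity of \(D\), we get
\begin{equation}
\label{eq:balance}
v_1+v_2+v_3=0.
\end{equation}
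The vector \(v_i\) vanishes exactly when \(Q_i\) is degenerate, and otherwise it determines \(Q_i\). If, say, \(v_3=0\), then \(v_2=-v_1\ne0\), and so \(Q_2=Q_1+\pi\). However,
\begin{equation}
\label{eq:opposite}
m=1+\langle A_i-A_j,u\rangle\ge0
\qquad\text{on }Q_i\cap(Q_j+\pi),
\end{equation}
and the right-hand side vanishes for at most one direction. As \(m\le0\), this is a contradiction. Hence all three intervals are nondegenerate.

\step{Step~(iii): The set \(D\).}
In the interior of \(Q_i\) we have \(m''+m\ge\rho-2b>0\). By Lemma~\ref{lem:contact}(ii), the interval \(Q_i\) does not meet \(D\), and neither does \(Q_i+\pi\). By~\eqref{eq:opposite}, \(Q_i\) does not meet \(Q_j+\pi\) either. This completes~(ii). Each of the six intervals lies in a single gap, so~(iii) follows from~\eqref{eq:gap}.

On a component \(J\) of \(D\), the function \(x_L-bu\) is a constant \(c\), by~\eqref{eq:boundary-point} and~(i). Moreover, \(x_L-x_L^\pi=(m+2b)u+m'u'=2bu\) on \(J\). This proves~(iv).

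\step{Step~(iv): Uniqueness.}
Let \(L'\) be another maximizer. Since \((L+L')/2\) belongs to \(\mathcal C(A,t)\), the equality case of the Brunn--Minkowski inequality gives \(L'=L+z\) for some \(z\in\R^2\). Then \(\langle z,u\rangle\le0\) on \(Q\). By~\eqref{eq:balance}, this function vanishes on \(Q\), and so \(z=0\).
\end{proof}

\begin{remark}
By Corollary~\ref{cor:existence}, the theorem describes the inner Cheeger set of every minimizer of~\eqref{eq:H}. Up to isometries, this set is determined by \(t_R\) and by two of the angles \(\phi_i\).
\end{remark}

\subsection{Consequences for the nonagon}

We describe \(N=N_R\) through its support function. Let \(\alpha\in(0,\pi/6)\) be defined by \(\cos(\pi/6-\alpha)=\sqrt3R\), and let \(a=\frac12(R-\sin(\pi/6-\alpha))>0\). Then \(\sigma_N\) is the even, \(2\pi/3\)-periodic function of class \(\mathrm C^1\) given by
\[
\sigma_N(\theta)=
\begin{cases}
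R\cos\theta, & 0\le\theta\le\alpha,\\[2pt]
\frac12-a\sin\bigl(\theta-\frac\pi6\bigr), & \alpha\le\theta\le\frac\pi3-\alpha,\\[2pt]
1-R\cos\bigl(\theta-\frac\pi3\bigr), & \frac\pi3-\alpha\le\theta\le\frac\pi3.
\end{cases}
\]
The density \(s_N\) of \(S_N\) equals \(0\), \(1/2\), and \(1\) on these three intervals, respectively. One has \(\sigma_N+\sigma_N^\pi=1\), and \(\sigma_N\) decreases from \(R\) to \(1-R\) on \([0,\pi/3]\). Hence \(N\in\mathcal K_R\), its inradius is \(1-R\), and it contains the equilateral triple \(A_i=Ru(2\pi i/3)\).

\begin{theorem}[Non-optimality of the nonagon]
\label{thm:nonagon}
For every \(R\in(1/2,1/\sqrt3)\) and every \(t\in(0,1-R)\), there exists a body \(K\in\mathcal K_R\) of constant width such that \(|K_{-t}|>|(N_R)_{-t}|\).
\end{theorem}

\begin{proof}
Let \(A\) be the equilateral triple above and let \(L=N_{-t}\). By Proposition~\ref{prop:reduction}, it suffices to show that \((A,L)\) is not optimal. We suppose that it is, so that Theorem~\ref{thm:structure} applies to \(L\).

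Set \(f=\sigma_L-\sigma_N+t\le0\) and \(Z=\{f=0\}\). Then
\[
f''+f=S_L-(s_N-t)\dd\theta.
\]
Since \(L=W(\sigma_N-t)\), Theorem~\ref{thm:aleksandrov}(i) and Lemma~\ref{lem:contact}(i) give
\begin{equation}
\label{eq:SL-nonagon}
S_L=(s_N-t)\one_Z\dd\theta.
\end{equation}
In particular, \(Z\ne\emptyset\).

On \((-\alpha,\alpha)\) we have \(f''+f\ge t\), so \(Z\) does not meet \([-\alpha,\alpha]\), by Lemma~\ref{lem:contact}(ii). On \((\alpha,2\pi/3-\alpha)\) we have \(s_N>t\), hence \(f''+f\le0\) by~\eqref{eq:SL-nonagon}. By Lemma~\ref{lem:contact}(iii) and by symmetry,
\[
Z\cap\Bigl[0,\frac{2\pi}3\Bigr]=\Bigl[\theta_0,\frac{2\pi}3-\theta_0\Bigr]
\qquad\text{for some }\theta_0\in\Bigl(\alpha,\frac\pi3\Bigr].
\]
Because \(N\) has constant width one, \(m=f+f^\pi\). The symmetries of \(f\) give \(f^\pi(\theta)=f(\pi/3-\theta)\), and therefore
\begin{equation}
\label{eq:D-nonagon}
D\cap\Bigl[0,\frac\pi3\Bigr]=\Bigl\{\,\theta:\theta_0\le\theta\le\frac\pi3-\theta_0\,\Bigr\}.
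\end{equation}

\step{Case~(i): \(\theta_0<\pi/3-\alpha\).}
As \(\theta_0>\alpha\), the interval
\[
\Bigl(\max\Bigl\{\theta_0,\frac\pi3-\theta_0\Bigr\},\ \frac\pi3-\alpha\Bigr)
\]
is not empty. It is disjoint from \(D\) by~\eqref{eq:D-nonagon}, and \(S_L\) has density \(b\) on it by~\eqref{eq:SL-nonagon}. This contradicts Theorem~\ref{thm:structure}(i), according to which the density outside \(D\) is either \(0\) or \(\rho\).

\step{Case~(ii): \(\theta_0\ge\pi/3-\alpha\).}
Now \(\theta_0>\pi/6\), so \(D=\emptyset\) by~\eqref{eq:D-nonagon} and by symmetry. This means that \(d(L)<2b\). For small \(s>0\), the set \((1-s)L+s\Omega(A,t)\) belongs to \(\mathcal C(A,t)\) and contains \(L\), whence \(L=\Omega(A,t)\).

Let \(A'\) be a triple with angles \((\pi/3+s,\pi/3-s,\pi/3)\). For small \(s>0\), it is admissible by~\eqref{eq:angles}, and \(\Omega(A',t)\) still has diameter less than \(2b\). By the strict convexity in Lemma~\ref{lem:three-discs}, \(|\Omega(A',t)|>|L|\). This contradicts the optimality of \((A,L)\).
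\end{proof}

\begin{corollary}
\label{cor:conjecture}
For every \(R\in(1/2,1/\sqrt3)\), there exists a body \(K\) of constant width one and circumradius \(R\) such that \(h(K)<h(N_R)\). Hence~\eqref{eq:conjecture} holds if and only if \(R=1/2\) or \(R=1/\sqrt3\).
\end{corollary}

\begin{proof}
Theorem~\ref{thm:nonagon} with \(t=t(N_R)\) provides \(K\) with \(|K_{-t}|>\pi t^2\). By Theorem~\ref{thm:KLR}, \(t(K)>t\). The two endpoints were discussed in the introduction.
\end{proof}

\section{The sharp inequalities}
\label{sec:sharp}

We now find the optimal triple near each end of the range.

\subsection{Near the Reuleaux triangle}

Let \(A^*\) be an admissible triple with angles \((\pi-2\phi_R,\phi_R,\phi_R)\), that is, an isosceles triangle with two sides of length one. By Lemma~\ref{lem:three-discs},
\[
F(t):=|\Omega(A^*,t)|=2G(\phi_R)+G(\pi-2\phi_R),
\]
where \(G\) depends on \(t\) through \(\rho\). The function \(F\) is continuous, positive, and decreasing on \((0,1-R)\), and it tends to zero at \(1-R\). Let \(t^*=t^*(R)\) be the unique solution of \(F(t)=\pi t^2\) in this interval.

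\begin{theorem}[Sharp bound near the Reuleaux triangle]
\label{thm:isosceles}
For every \(R\in(1/2,1/\sqrt3)\),
\begin{equation}
\label{eq:isosceles}
H(R)\ge\frac1{t^*(R)}.
\end{equation}
If \(R\ge0.573\), then equality holds, and \(K\in\mathcal K_R\) is a minimizer if and only if, up to a rotation, it contains \(A^*\) and \(\Omega(A^*,t^*)+t^*B\). In this range, the inner Cheeger set of every minimizer is a rotated copy of \(\Omega(A^*,t^*)\), and no minimizer has threefold rotational symmetry.
\end{theorem}

\begin{proof}
The solutions of~\eqref{eq:angles} form a triangle whose vertices are the permutations of the angles of \(A^*\). By Lemma~\ref{lem:three-discs}, we then have \(|\Omega(A,t)|\le F(t)\) for all admissible \(A\), with equality only for rotated copies of \(A^*\). Hence \(\pi t_R^2=\mathcal M(R,t_R)\le F(t_R)\), which gives \(t_R\le t^*\) and proves~\eqref{eq:isosceles}.

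Let now \(R\ge0.573\). We show that \(\Omega(A^*,t^*)\) has diameter at most \(1-2t^*\).

\step{Step~(i): \(t^*>0.225\).}
Let \(t=0.225\). By convexity, \(F(t)\ge3G(\pi/3)\). For \(\phi\le\pi/3\), the quantity \(r(\phi)\) decreases as \(R\) increases, so we may bound \(3G(\pi/3)\) from below by its value at \(R=1/\sqrt3\). There,
\[
r(0)>0.197,
\qquad
0.303<r(\pi/3)<0.304.
\]
The intersection of the three discs is then an equilateral triangle of side \(\sqrt3\,r(\pi/3)>0.524\), together with three circular segments of height \(r(0)-r(\pi/3)/2>0.045\). A circular segment contains the parabolic segment with the same base and height. Therefore,
\[
F(0.225)\ge\frac{\sqrt3}4\,(0.524)^2+3\cdot\frac23\cdot0.524\cdot0.045>0.16>\pi(0.225)^2.
\]

\step{Step~(ii): The diameter.}
Let \(t=t^*\), and set
\[
s=r(\phi_R)=\sqrt{\rho^2-\tfrac14}-\sqrt{R^2-\tfrac14}.
\]
The function \(s-R(1-2t)\) decreases in \(R\). It also decreases in \(t\), since \(\rho/\sqrt{\rho^2-1/4}\ge2/\sqrt3\ge2R\). By Step~(i),
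\begin{equation}
\label{eq:slack}
s-2Rb\le\sqrt{0.350625}-\sqrt{0.078329}-0.31515<-0.002.
\end{equation}
The set \(\Omega(A^*,t)\) lies in \(B(0,s)\), and \(2s<4Rb<\rho\) because \(t>0.225\). Its diameter is thus smaller than the radius of its arcs, so it can only be attained between two vertices. By Lemma~\ref{lem:three-discs}, since \(|V_1|\le s\) and \(\phi_R>\pi/3\),
\[
|V_1-V_2|=|V_1-V_3|\le2s\cos\frac{\phi_R}2\le2s\sin\phi_R=|V_2-V_3|=\frac sR.
\]
By~\eqref{eq:slack}, the diameter is less than \(2b\).

\step{Step~(iii): Conclusion.}
We have shown that \(\Omega(A^*,t^*)\in\mathcal C(A^*,t^*)\), so \(\mathcal M(R,t^*)=\pi(t^*)^2\). By Proposition~\ref{prop:reduction}, equality holds in~\eqref{eq:isosceles}. If \(K\) is a minimizer and \(A\subset K\) is admissible, then all the inequalities in
\[
\pi(t^*)^2=|K_{-t^*}|\le|\Omega(A,t^*)|\le F(t^*)
\]
are equalities. Thus \(A\) is a rotated copy of \(A^*\) and \(K_{-t^*}=\Omega(A,t^*)\). Conversely, a body of \(\mathcal K_R\) containing \(\Omega(A^*,t^*)+t^*B\) has \(t(K)\ge t^*\).

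Finally, a symmetry of \(K\) preserves \(K_{-t^*}\), and so it permutes the centers of its three arcs. These do not form an equilateral triangle.
\end{proof}

\subsection{Near the disc}

With the notation~\eqref{eq:radii}, we consider the following system in the unknowns \((t,\beta,\gamma)\):
\begin{equation}
\label{eq:system}
\left\{
\begin{aligned}
&\rho\sin\gamma-2b\sin\beta=0,\\
&\rho\cos\gamma-R-b\cos\beta+\frac b{\sqrt3}\sin\beta=0,\\
&b^2(\pi-6\beta)+3\rho(\rho\gamma-R\sin\gamma)-\pi t^2=0.
\end{aligned}
\right.
\end{equation}
For \(R=1/2\) it is solved by \((1/4,0,0)\). The Jacobian matrix at this point,
\[
\begin{pmatrix}
0&-1/2&3/4\\
0&1/(4\sqrt3)&0\\
-\pi&-3/8&9/16
\end{pmatrix},
\]
is invertible. Hence, for \(R\) close to \(1/2\), the system has a unique solution near \((1/4,0,0)\), which depends analytically on \(R\).

\begin{theorem}[Sharp bound near the disc]
\label{thm:equilateral}
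There exists \(R_0>1/2\) such that, for every \(R\in(1/2,R_0)\), one has \(H(R)=1/t\), where \((t,\beta,\gamma)\) is this solution of~\eqref{eq:system}.

Moreover, every admissible triple contained in a minimizer is equilateral. The inner Cheeger set is unique up to rotations and has the symmetries of this triple. It is bounded by three arcs of radius \(\rho\) and opening \(2\gamma\), and by six arcs of radius \(b\) and opening \(\pi/3-2\beta\).
\end{theorem}

\begin{proof}
Let \(\eps=R-1/2\) be small; below, \(C\) and \(c\) denote positive constants independent of \(\eps\). Let \(K\in\mathcal K_R\) be a minimizer and let \(A\subset K\) be admissible. Set \(t=t_R\) and \(L=K_{-t}\), and write \(A_i=Ru(\theta_i)\). By Corollary~\ref{cor:existence}, the pair \((A,L)\) is optimal.

\step{Step~(i): A priori bounds.}
From \(\pi t^2=|L|\le\pi b^2\) we get \(t\le1/4\le b\). The body with support function \(1/2+\eps\cos3\theta\) belongs to \(\mathcal K_R\). If \(8\eps<1/4\), its inner parallel body has support function \(b+\eps\cos3\theta\) and area \(\pi b^2-4\pi\eps^2\). Therefore,
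\begin{equation}
\label{eq:apriori}
|L|\ge\pi b^2-4\pi\eps^2,
\qquad\text{that is,}\qquad
\frac14-4\eps^2\le t.
\end{equation}

Write \(\sigma_L=b+m/2+p\), where \(p^\pi=-p\). The body \(L^0=(L-L)/2\) has support function \(b+m/2\le b\). By~\eqref{eq:basic},
\[
|L|=|L^0|-\frac12\int_\T\bigl((p')^2-p^2\bigr)\dd\theta,
\qquad
|L^0|\le\frac b2\Per(L^0)=\pi b^2-\frac b4\int_\T|m|\dd\theta.
\]
Let \(\widetilde p\) be obtained from \(p\) by removing its first Fourier mode. It only contains modes of order at least three, so \(\int((p')^2-p^2)\ge\frac89\int(\widetilde p\,')^2\). With~\eqref{eq:apriori}, we obtain
\begin{equation}
\label{eq:energy}
\int_\T|m|\dd\theta\le C\eps^2,
\qquad
\int_\T(\widetilde p\,')^2\dd\theta\le C\eps^2.
\end{equation}
By Theorem~\ref{thm:structure}(i) and~\eqref{eq:ode}, we have \(|m''|\le C\). A Taylor expansion at a minimum point of \(m\) gives \(\|m\|_\infty^{3/2}\le C\int|m|\), and thus
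\begin{equation}
\label{eq:m-small}
\|m\|_\infty\le C\eps^{4/3}.
\end{equation}

\step{Step~(ii): The triple does not degenerate.}
We claim that \(\phi_i\le\pi/2-c\) for all \(i\) and all small \(\eps\). Since \(\sigma_L(\theta_i+\pi)\le\rho-R=b-\eps\), estimate~\eqref{eq:m-small} yields \(p(\theta_i)\ge\eps/2\). Let \(\mu\) be the probability measure on \(\{\theta_1,\theta_2,\theta_3\}\) such that \(\int u\dd\mu=0\). Then
\begin{equation}
\label{eq:mu}
\int_\T\frac{\widetilde p}\eps\dd\mu=\int_\T\frac p\eps\dd\mu\ge\frac12.
\end{equation}
If the claim fails, then two of the directions \(\theta_i\) become antipodal along a sequence \(\eps\to0\). By~\eqref{eq:energy}, we may assume that \(\widetilde p/\eps\) converges uniformly to a function \(P\) with \(P^\pi=-P\), and that \(\mu\) converges weakly. The limit measure has barycenter zero and is supported on at most three directions, two of which are antipodal. It is therefore the uniform measure on these two. The integral of \(P\) against it vanishes, against~\eqref{eq:mu}.

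The claim and~\eqref{eq:angles} also give \(\phi_i\ge2c\). Hence the directions \(\theta_i\) stay a fixed distance apart modulo \(\pi\). Furthermore, all the sides \(2R\sin\phi_i\) are less than one, so each \(A_i\) can be slightly rotated about the origin without leaving the admissible class.

\step{Step~(iii): The intervals \(Q_i\) are centered.}
Fix \(i\), and let \(A_i(s)=Ru(\theta_i+s)\). By Theorem~\ref{thm:structure}(ii), there is a continuous function \(\chi\) that equals one near \(Q_i\) and is supported away from \(D\) and from the other two intervals \(Q_j\). For small \(|s|\), the Wulff shape of
\[
\sigma_L+\chi\,\langle A_i(s)-A_i,u\rangle
\]
is a competitor for the triple in which \(A_i\) is replaced by \(A_i(s)\). Indeed, the constraint given by the moving disc is preserved where \(\chi=1\), and it has a uniform slack elsewhere. The other constraints have a uniform slack wherever they are affected.

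By optimality and Theorem~\ref{thm:aleksandrov}(ii), \(\int_{Q_i}\langle u'(\theta_i),u\rangle\dd\theta=0\). As \(\langle A_i,u\rangle<0\) on \(Q_i\), it follows that
\[
Q_i=[\theta_i+\pi-\gamma_i,\ \theta_i+\pi+\gamma_i]
\qquad\text{for some }\gamma_i>0.
\]

\step{Step~(iv): The gaps.}
The six intervals \(Q_i\), \(Q_i+\pi\) cut each gap into at most thirteen pieces. On each piece, \(m''+m\) is one of the constants \(t\) and \(-2b\). By~\eqref{eq:apriori} and~\eqref{eq:m-small}, \(m''\) has constant sign on each piece and \(|m''|\ge1/10\). A piece of length \(\ell\) thus satisfies \(\ell^2\le C\|m\|_\infty\), and the lengths of the gaps tend to zero with \(\eps\).

By Steps~(ii)--(iii) and Theorem~\ref{thm:structure}(iii), there are exactly six gaps, each containing exactly one of the six intervals. Let \(I_i\) be the gap containing \(Q_i\). On it, \(m''+m=\rho\one_{Q_i}-2b\), and \(m=m'=0\) at its endpoints. Multiplying by \(u\) and integrating by parts, we find
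\[
\rho\int_{Q_i}u\dd\theta=2b\int_{I_i}u\dd\theta.
\]
Hence \(I_i\) is centered at \(\theta_i+\pi\), and its half-length \(\beta_i>0\) satisfies
\begin{equation}
\label{eq:beta-gamma}
\rho\sin\gamma_i=2b\sin\beta_i.
\end{equation}

\step{Step~(v): Symmetry.}
Modulo \(\pi\), the set \(D\) has three components, and any two of them are separated by one of the gaps \(I_i\). Theorem~\ref{thm:structure}(iv) assigns a center to each component. On \(Q_i\) we have \(x_L=A_i+\rho u\), and \(x_L\) is constant on each of the two remaining parts of \(I_i\). Evaluating \(x_L-bu\) at the endpoints of \(I_i\) and using~\eqref{eq:beta-gamma}, we see that the centers of the two adjacent components are
\begin{equation}
\label{eq:centers}
E(\beta_i)\,u(\theta_i)\pm b\sin\beta_i\,u'(\theta_i),
\end{equation}
where
\[
E(\beta)=R+b\cos\beta-\sqrt{\rho^2-4b^2\sin^2\beta}.
\]
These two points have the same norm. Hence the three centers have a common norm, and the number \(E(\beta_i)^2+b^2\sin^2\beta_i\) does not depend on \(i\).

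Now \(E(0)=\eps>0\), and
\[
E'(\beta)=b\sin\beta\left(\frac{4b\cos\beta}{\sqrt{\rho^2-4b^2\sin^2\beta}}-1\right)
\]
is positive for \(\beta\) in a fixed right neighborhood of zero, because \(4b\ge1\) and \(\rho\le4/5\). Thus \(E^2+b^2\sin^2\beta\) is strictly increasing there. It follows that the \(\beta_i\) have a common value \(\beta\), and by~\eqref{eq:beta-gamma} the \(\gamma_i\) have a common value \(\gamma\).

By~\eqref{eq:centers}, the three centers form an equilateral triangle of side \(2b\sin\beta\), centered at the origin, whose sides lie on the lines \(\langle x,u(\theta_i)\rangle=E(\beta)>0\). Therefore the triple \(A\) is equilateral, and the inradius of that triangle is \(E(\beta)=b\sin\beta/\sqrt3\). Together with~\eqref{eq:beta-gamma}, this gives the first two equations of~\eqref{eq:system}.

The set \(D\) consists of six intervals of length \(\pi/3-2\beta\), and \(\sigma_L+\sigma_L^\pi=2b\) on it. By~\eqref{eq:basic} and Theorem~\ref{thm:structure}(i),
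\[
\pi t^2=|L|=\frac{3\rho}2\int_{-\gamma}^{\gamma}(\rho-R\cos\theta)\dd\theta+\frac{b^2}2(2\pi-12\beta),
\]
which is the third equation. By Steps~(i) and~(iv), \((t,\beta,\gamma)\to(1/4,0,0)\) as \(\eps\to0\), so this is the solution singled out above. The uniqueness and the symmetry of \(L\) follow from the uniqueness in Theorem~\ref{thm:structure}.
\end{proof}

The theorem yields the best asymptotic constant in the stability of the inequality \(d(K)h(K)\ge4\) with respect to the circumradius.

\begin{corollary}
As \(R\to1/2\),
\[
H(R)=4+\frac{96\sqrt3}\pi\Bigl(R-\frac12\Bigr)^2+O\Bigl(\Bigl(R-\frac12\Bigr)^3\Bigr).
\]
\end{corollary}

\begin{proof}
Let \(\eps=R-1/2\), so that \(\rho-R=b-\eps\). The first two equations of~\eqref{eq:system} give \(\rho\gamma=2b\beta+O(\eps^3)\) and \(b\beta=\sqrt3\,\eps+O(\eps^2)\). The third one then reads
\[
\pi t^2=\pi b^2-6b^2\beta+6b\beta(b-\eps)+O(\eps^3)=\pi b^2-6\sqrt3\,\eps^2+O(\eps^3).
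\]
Since \(b^2-t^2=1/4-t\), the expansion of \(1/t\) follows.
\end{proof}

\section{Intermediate ratios}
\label{sec:intermediate}

Theorems~\ref{thm:structure} and~\ref{thm:nonagon}, Corollary~\ref{cor:conjecture}, and the lower bound~\eqref{eq:isosceles} hold for every \(R\in(1/2,1/\sqrt3)\). The explicit value of \(H(R)\), instead, has been found only for \(R<R_0\) and for \(R\ge0.573\). The threshold \(R_0\) comes from a compactness argument, and we have not estimated it.

In the remaining range, what is left is the maximization over the triangle of angles~\eqref{eq:angles} of the area of the set described in Theorem~\ref{thm:structure}. The maximum is attained at the center of this triangle when \(R<R_0\), and at its vertices when \(R\ge0.573\). We do not know whether the optimal triple passes continuously from one position to the other, nor whether it is always isosceles.

\end{document}
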